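# IT TAKES A WEAKLY COMPACT CARDINAL TO INTERPRET PEANO ARITHMETIC IN THE MONADIC THEORY OF ORDER

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Lifsches and Shelah used class forcing to obtain a universe in which Peano Arithmetic is not interpretable in the monadic theory of any chain. We prove in ZFC that an interpretation requires the failure of $\square(\lambda)$ for some regular $\lambda\ge\omega_2$ that embeds in the chain or in its reverse. Conversely, in $L$ every weakly compact cardinal interprets true arithmetic. This determines the interpreting chains in $L$, and shows that the existence of an interpretation is equiconsistent with a weakly compact cardinal.

## 0. Introduction

A chain $C$ *interprets* a theory if some model of the theory can be defined in $C$ by monadic formulas with parameters. The elements of the model are tuples of subsets of $C$, taken modulo a definable equivalence. This is the weak interpretation of [LiSh]. Say that a cardinal $\lambda$ *occurs* in $C$ if $C$ or its reverse has a subset of order type $\lambda$.

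Gurevich and Shelah [GuSh] proved that a chain in which $\omega_1$ does not occur cannot interpret Peano Arithmetic (PA). Starting from a weakly compact cardinal, Gurevich, Magidor and Shelah [GMS] forced a universe in which $\omega_2$ interprets its own second-order theory. Lifsches and Shelah [LiSh] forced, over a model of GCH, a universe in which no chain interprets PA, or even a weak set theory $\mathsf T$. In [LiSh1] they treated random graphs in the same universe.

These results do not tell us whether the large cardinal is needed, or what happens in $L$. We answer both questions.

**Theorem A.** *Suppose that $\square(\lambda)$ holds for every regular $\lambda\ge\omega_2$ that occurs in $C$. Then $C$ does not interpret PA, the theory $\mathsf T$, or Robinson's arithmetic $\mathsf R$. Nor does it interpret a random graph of cardinality less than $2^{\aleph_0}$.*

**Theorem B.** *Assume $V=L$. If $\lambda$ is weakly compact, then the chain $\lambda$ interprets $(\omega,+,\cdot)$ without parameters.*

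By Jensen [Je] and Todorčević [To], $\square(\lambda)$ holds for every regular uncountable $\lambda$ that is not weakly compact in $L$. Also, a weakly compact cardinal remains weakly compact in $L$. Hence:

**Corollary.**

1. *If $C$ interprets PA, then some cardinal $\lambda\ge\omega_2$ occurring in $C$ is weakly compact in $L$.*
2. *If $V=L$, then a chain interprets PA if and only if a weakly compact cardinal occurs in it.*
3. *Over ZFC, "some chain interprets PA" is equiconsistent with "there is a weakly compact cardinal".*

So unless $L$ has a weakly compact cardinal, the conclusion of [LiSh] needs no forcing, and no forcing can destroy it. Clause 1 also raises the bound in the ZFC theorem of [GuSh] from $\omega_1$ to $\omega_2$. By [GMS] this is best possible, provided a weakly compact cardinal is consistent.

One earlier statement needs correction. Theorem 2.9 of [LiSh1] (arXiv version) asserts the non-interpretability of random graphs with no restriction on their size. We show in 1.4 that the chain $\omega$ already interprets a random graph of size $2^{\aleph_0}$. The cardinality bound in Theorem A is therefore sharp. We do not rely on any result of [LiSh1].

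In §1 and §2 we set up interpretations and partial theories. In §3 we use $\square(\lambda)$ to divide $\lambda$ into semi-clubs that look like the whole of $\lambda$. These replace the generic semi-clubs of [LiSh]. We shuffle along them in §4 and prove Theorem A in §5.

Theorem B is proved in §6 and §7. The number $j$ is represented by the set of ordinals of cofinality $\omega_j$, and the difficulty is to define the family of these sets by one formula. This plan was suggested by Shavrukov's work on provability algebras [Shv], with stationary reflection in the role of consistency. The idea of telling the sets apart by comparing ideals was suggested by [BPT].

## 1. Interpretations

We use only set variables. The atomic formulas are $X\subseteq Y$, $X=\emptyset$, and "some point of $X$ precedes some point of $Y$". This language is as expressive as the usual monadic language of order.

**Definition 1.1.** An *interpretation of dimension $d$ and depth $n$* in $C$ consists of formulas $U(X,W)$, $E(X,Y,W)$, $R(X,Y,W)$ of quantifier depth at most $n$, where $X,Y,W$ are $d$-tuples, together with a value in $C$ for the parameter $W$.

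The tuples satisfying $U$ are the *representatives*. We require that $E$ define an equivalence relation $\sim$ on them which respects $R$. The quotient $(M,R)$ is the interpreted structure. Other signatures are treated in the same way.

**Definition 1.2.** $(M,R)$ is *$K$-random* if $|M|\ge K$ and, whenever $B\subseteq A\subseteq M$ and $|A|\le K$, there is $y\in M$ with $B=\{x\in A:R(x,y)\}$.

A random graph is $K$-random for all $K<\omega$. For each $K$ there is a finite $K$-random structure, for example a typical relation on a large finite set.

The theory $\mathsf T$ of [LiSh] has a membership relation, and asserts the existence of an empty set, of singletons and of binary unions.

**Fact 1.3.** *If $C$ interprets $\mathsf T$, $\mathsf R$ or PA, then for some fixed $n,d$ every finite nonempty $(M,R)$ has an interpretation of dimension $d$ and depth $n$ in $C$.*

**Proof.** A model of $\mathsf T$ is infinite and has a code for each of its finite subsets. Using Kuratowski pairs, it has a code for each finite binary relation. In a model of $\mathsf R$, and so in one of PA, the formula $x\le N$ defines $\{0,\dots,N\}$ for standard $N$. Bounded formulas are evaluated correctly at standard numbers, so Gödel's $\beta$-function codes all relations on this set. In either case, take the codes as additional parameters. ♡

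**Proposition 1.4.** *The chain $\omega$ interprets a random graph of cardinality $2^{\aleph_0}$.*

**Proof.** A *run* of $Z\subseteq\omega$ is a maximal interval contained in $Z$. A *marker* is the first point of a run of length 3. A *window* is the open interval between two consecutive markers. The vertices are the sets with infinitely many markers, modulo finite difference.

Say that $X$ *fits* a window of $Z$ if, within that window, $X$ contains the first point of each run of $Z$ of length 1 and omits the first point of each run of $Z$ of length 2. Write $X\to Z$ if $X$ fits infinitely many windows of $Z$, and all but finitely many windows of $Z$ contain two markers of $X$. This relation is monadically definable, irreflexive, and invariant under finite changes. Join $X$ and $Z$ if $X\to Z$ or $Z\to X$.

Let $\mathcal A,\mathcal B$ be disjoint finite sets of vertices, where we may assume $\mathcal A\ne\emptyset$. Build $Z$ so that each of its windows contains two markers of every member of $\mathcal A\cup\mathcal B$. Assign infinitely many windows to each $X\in\mathcal A$. In a window assigned to $X$, choose a point of $X\mathbin\triangle Y$ for each $Y\in\mathcal B$, keeping these points far apart. At each chosen point start a run of length 1 if the point is in $X$, and of length 2 otherwise.

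Then $X$ fits this window and no $Y\in\mathcal B$ does. Also $Z\not\to Y$, since infinitely many windows of $Y$ contain no marker of $Z$. So $Z$ is a new vertex, joined to all of $\mathcal A$ and to none of $\mathcal B$. ♡

## 2. Partial theories

**Definition 2.1.** For a tuple $\bar A$ of subsets of a chain $D$, let $Th^0(D;\bar A)$ be its atomic type, and let
$$Th^{n+1}(D;\bar A)=\{Th^n(D;\bar A,B):B\subseteq D\}.$$
Subsets of a larger chain are tacitly intersected with $D$.

There are finitely many $n$-theories in $l$ variables, and $Th^n$ decides all formulas of depth at most $n$.

**Theorem 2.2** ([Sh], Theorems 2.4 and 1.1).

(a) *The $n$-theory of an ordered sum is determined by the indexed family of the $n$-theories of its summands.*

(b) *Let $\lambda$ be an infinite regular cardinal and $\langle D_\xi:\xi<\lambda\rangle$ an increasing sequence of initial segments of a chain. For any $n$ and $\bar A$ there is an unbounded set of indices on which $Th^n(D_\eta\setminus D_\xi;\bar A)$, for $\xi<\eta$, is constant.*

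By (a), we can add theories and regroup their sums. We write $\omega\cdot t$ for $t+t+\cdots$.

**Lemma 2.3.** *Let $\mathbb S$ be a semigroup of $n$-theories in $l$ variables, and let $v$ be an idempotent in its minimal ideal. Then $v+s_0+v+s_1+\cdots=\omega\cdot v$ for all $s_i\in\mathbb S$.*

**Proof.** As in any finite semigroup, $G=v+\mathbb S+v$ is a group with identity $v$. The sum in question is the sum of the elements $v+s_i+v$ of $G$. Infinitely many of its partial sums have the same value $g$, so it equals $g+\omega\cdot v$. Grouping terms $|G|$ at a time gives $\omega\cdot g=\omega\cdot v$. Hence $g+\omega\cdot v=g+\omega\cdot g=\omega\cdot v$. ♡

For the rest of this section and in §3, $\lambda$ is regular and uncountable. "Almost all" means all but a nonstationary set.

**Definition 2.4.** (1) An operation $O:\mathcal P(\lambda)^r\to\mathcal P(\lambda)$ is *local* if its values consist of ordinals of uncountable cofinality, and the truth of $\alpha\in O(\bar A)$ is unchanged when $\bar A$ is replaced by a tuple agreeing with it on a club of $\alpha$. A local operation induces an operation on $\mathcal P(\lambda)/NS$.

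(2) A sequence $w=\langle w_\xi:\xi<\lambda\rangle$ of $n$-theories in $l$ variables is *coherent* if
$$\sum_{\xi\le\zeta<\eta}w_\zeta=w_\xi\qquad\text{whenever }\xi<\eta<\lambda\text{ and }cf(\eta)\le\omega .$$
We identify $w$ with the finite tuple of sets $w^{-1}(t)$.

Coherent sequences are the formally possible sets of theories of [LiSh]. The next theorem is a form of [Sh], Theorem 4.4. We include a proof because we need this particular formulation.

**Theorem 2.5.** *For all $n,l$ there is an expansion $\mathfrak A$ of the Boolean algebra $\mathcal P(\lambda)/NS$ by finitely many local operations, and there are first-order formulas $\varphi_{s,t}$, such that every coherent $w$ with $w_0=s$ satisfies*
$$\sum_{\xi<\lambda}w_\xi=t\iff\mathfrak A\models\varphi_{s,t}(w).$$
*The signature and the formulas do not depend on $\lambda$.*

**Proof.** Call a club *thin* if its non-accumulation points have cofinality $\omega$. Every club of an ordinal of uncountable cofinality contains a thin one, namely its set of accumulation points. If $w$ is coherent and $J$ is a thin club of $\alpha\le\lambda$, regrouping gives
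$$\sum_{\min J\le\zeta<\alpha}w_\zeta=\sum_{\zeta\in J}w_\zeta. \tag{1}$$
For arbitrary $w$, let $O_t(w)$ be the set of $\alpha$ of uncountable cofinality such that every club of $\alpha$ contains a thin club $J$ with $\sum_{\zeta\in J}w_\zeta+t=w_{\min J}$. (For a tuple of sets that is not a partition, we also require it to partition $J$.) This operation is local.

*Claim.* Given $s$ and $w$, there is a coherent $w'$ with $w'_0=s$ that agrees with $w$ almost everywhere if and only if the following hold.

(i) $x+y=x=x+\omega\cdot y$ whenever $x$ is $s$ or a value taken stationarily often, and $y$ is a value taken at stationarily many points of cofinality $\omega$.

(ii) Almost every $\alpha$ of uncountable cofinality belongs to $O_{w_\alpha}(w)$.

For necessity we may assume that $w=w'$. Let $x=w_\xi$, and choose $\eta_0<\eta_1<\cdots$ above $\xi$, of cofinality $\omega$ and with value $y$. Coherence on $[\xi,\eta_0+1)$ and on $[\xi,\sup_i\eta_i)$ gives (i). Equation (1) and coherence on $[\min J,\alpha+1)$ give (ii).

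For sufficiency, take a thin club $J^*$ of $\lambda$ that avoids the exceptions to (ii), such that each of its points has a value $x$ as in (i), and each of its points of cofinality $\omega$ has a value $y$ as in (i). Let $w'$ consist of $s$ followed by the values of $w$ along $J^*$. Then $w'$ agrees with $w$ on a club. We check coherence on $[\xi,\eta)$ by induction on $\eta>\xi+1$.

- If $\eta=\zeta+1$ with $cf(\zeta)\le\omega$, use $x+y=x$.
- If $cf(\eta)=\omega$, cut at a cofinal $\omega$-sequence of successor positions with a common value $y$, and use $x+\omega\cdot y=x$.
- If $\eta=\zeta+1$ with $cf(\zeta)>\omega$, let $\alpha\in J^*$ be the point at position $\zeta$. By (ii), choose a suitable thin club $J\subseteq J^*\cap\alpha$ beyond position $\xi$. By induction the sum is $w'_\xi+\sum_{\beta\in J}w_\beta+w_\alpha=w'_\xi+w_{\min J}=w'_\xi$.

This proves the claim. Conditions (i) and (ii) are first-order in the operations $O_t$ and the constant local operation $\{\alpha:cf(\alpha)>\omega\}$.

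We now use induction on $n$. For $n=0$ the sum is $w_0$, since the atomic type of a tuple is attained on all sufficiently long initial segments.

Let $w$ be a coherent sequence of $(n+1)$-theories, realized by $\bar A$ on $\sum_{\xi<\lambda}D_\xi$. We show that $\sum w$ is the set of all $\sum w'$, where $w'$ is a coherent sequence of $n$-theories with $w'_0\in w_0$ and $w'_\xi\in w_\xi$ for almost all $\xi$. By the claim and the induction hypothesis, this description is first-order.

Given such a $w'$, take a thin club $J$ on which $w'_\xi\in w_\xi$. Cut the chain at the indices in $\{0\}\cup J$. The piece starting at $\xi$ has theory $w_\xi$, so on it we can choose $B$ realizing $w'_\xi$. By (1), $\sum w'\in\sum w$.

Conversely, given $B$, apply 2.2(b) to $(\bar A,B)$. This yields an unbounded $A\subseteq\lambda$ with constant $n$-theory $e$. Cut the chain at $0$ and at the accumulation points of $A$. For cut points $\xi<\eta$ with $cf(\eta)=\omega$, the $n$-theory on $[\xi,\eta)$ is the theory from $\xi$ to the next point of $A$, plus $\omega\cdot e$. It does not depend on $\eta$. So the $n$-theories of the pieces form a coherent sequence $w'$ of the required kind. ♡

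## 3. Dividing semi-clubs

Recall that $\square(\lambda)$ asserts the existence of clubs $C_\alpha\subseteq\alpha$, for limit $\alpha<\lambda$, with two properties:

- $C_\beta=C_\alpha\cap\beta$ whenever $\beta$ is an accumulation point of $C_\alpha$.
- There is no *thread*, that is, no club $B\subseteq\lambda$ with $B\cap\alpha=C_\alpha$ at all its accumulation points.

Cofinal sets of order type $\omega$ witness $\square(\omega_1)$ in ZFC.

**Definition 3.1.** A function $f$ on $\lambda$ is *locally constant* if every $\alpha<\lambda$ of uncountable cofinality has a club on which $f$ takes the value $f(\alpha)$. A set is a *semi-club* [LiSh] if its characteristic function is locally constant.

The semi-clubs form a Boolean algebra. Fix $m<\omega$ and an expansion $\mathfrak A$ of $\mathcal P(\lambda)/NS$ by finitely many local operations and finitely many arbitrary constants. For a semi-club $a$, let $\mathfrak A|a$ be the algebra of subsets of $a$ modulo $NS$, with all constants and values of operations intersected with $a$.

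By locality, $X\mapsto X\cap a$ is a homomorphism onto $\mathfrak A|a$. If $f$ is locally constant and regressive on a final segment of $\lambda$, then Fodor's lemma gives
$$\mathfrak A|a\ \cong\ \prod_{\xi<\lambda}\mathfrak A|(a\cap f^{-1}(\xi)). \tag{2}$$

The *type* of a structure is its first-order theory up to quantifier depth $m$, with operations treated as relations. There are finitely many types. Write $\tau(a)$ for the type of $\mathfrak A|a$.

We use two classical facts about direct products (see [FV]). The type of a product is determined by the types of its factors. Also, every type $\tau$ satisfies $\tau^r=\tau^{r+1}$ for all large finite $r$. It follows that divisibility is a partial order on types. Indeed, if $\sigma=\tau x$ and $\tau=\sigma y$, then for large $r$ we have $\sigma=\sigma x^ry^r=\sigma x^ry^{r+1}=\tau$.

**Lemma 3.2.** *Assume $\square(\lambda)$. Every semi-club $a$ is the disjoint union of two semi-clubs of type $\tau(a)$.*

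**Proof.** Call a counterexample *bad*. If $a$ is bad and $f$ is as in (2), then some piece $a\cap f^{-1}(\xi)$ is bad. Otherwise we could divide each piece, and take the union of the first halves and the union of the second halves. These are semi-clubs, and by (2) both have type $\tau(a)$.

Choose a bad $a$ whose type is minimal under divisibility. Then $a$ has no two disjoint bad subsets $b,b'$. For if it did, both would have type $\tau(a)$ by minimality. Since $b'\subseteq a\setminus b\subseteq a$, so would $a\setminus b$, and $a$ would not be bad.

For $\xi<\lambda$, the set $a_\xi$ of limit ordinals $\alpha$ with $\xi\in C_\alpha$ is a semi-club. Hence exactly one of $a\cap a_\xi$ and $a\setminus a_\xi$ is bad. Let
$$B=\{\xi:a\cap a_\xi\text{ is bad}\}.$$
If $B\cap\alpha=C_\alpha$ held for unboundedly many $\alpha$, then $B$ would be a thread. So for all limit $\alpha$ above some $\alpha_0$ we can put
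$$f(\alpha)=\min\big(C_\alpha\mathbin\triangle(B\cap\alpha)\big)+1.$$
Put $f(\alpha)=0$ elsewhere. This function is regressive, and it is locally constant because the $C_\alpha$ cohere.

The piece $a\cap f^{-1}(0)$ is nonstationary, so it is not bad. Therefore some $a\cap f^{-1}(\xi+1)$ is bad. But this set is disjoint from the bad one among $a\cap a_\xi$ and $a\setminus a_\xi$, a contradiction. ♡

**Conclusion 3.3.** *Assume $\square(\lambda)$. There is a locally constant function $f$ from $\lambda$ to the real interval $[0,1)$ such that $\tau(f^{-1}[x,y))=\tau(\lambda)$ whenever $0\le x<y\le1$. Moreover, $\tau(\lambda)^2=\tau(\lambda)$.*

**Proof.** Iterating 3.2 gives a binary tree of partitions into semi-clubs $a_s$, $s\in2^{<\omega}$, all of type $\tau(\lambda)$. Let $f(\xi)$ be the real, modulo 1, whose binary expansion is the branch of $\xi$. Countable intersections of clubs show that $f$ is locally constant. Each $f^{-1}[x,y)$ contains some $a_s$. So its type both divides and is divisible by $\tau(\lambda)$. The last assertion is 3.2 for $a=\lambda$. ♡

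## 4. Shufflings at the end of a segment

Fix an interpretation of $(M,R)$ in $C$, of dimension $d$ and depth $n$. For a segment $I$ write
$$t(I;X,Y)=Th^n(I;X,Y,W),\qquad t(I;X)=t(I;X,X).$$

**Theorem 4.1.** *There is $c<\omega$, depending only on $n$ and $d$, with the following property. Suppose that $|M|<2^{\aleph_0}$. Let $D$ be an initial segment of $C$ of infinite cofinality $\lambda$, where $\lambda=\omega$ or $\square(\lambda)$ holds. If $k<\omega$ elements of $M$ have representatives coinciding outside $D$, then at least $k/c$ of them have representatives coinciding outside a proper initial segment of $D$.*

We connect two representatives by a continuum of shufflings, arranged so that if two of them are equivalent, then all are. For countable cofinality, arguments of this kind appear in [BKR]. Step 4 follows the preservation argument of [LiSh], §4.

**Proof.** Let $X_1,\dots,X_k$ be the representatives. All tuples below agree with them outside $D$. So being a representative, and being equivalent, depend only on theories on $D$.

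STEP 1: By 2.2(b), choose a strictly increasing cofinal sequence $\langle p_\iota:\iota<\lambda\rangle$ of proper initial segments of $D$ such that $Th^{n+2d}(I;X_1,\dots,X_k,W)$ is the same for all $I=p_{\iota'}\setminus p_\iota$ with $\iota<\iota'$. Call these segments *regular*. Put
$$b_\xi=\bigcup_{\iota<\omega\xi}p_\iota,\qquad H_\xi=p_{\omega\xi+1}\setminus b_\xi,\qquad I_{\xi,r}=p_{\omega\xi+r+2}\setminus p_{\omega\xi+r+1}\quad(r<\omega).$$
Here $\xi<\lambda$ if $\lambda>\omega$, and $\xi=0$ if $\lambda=\omega$. Thus $D$ is the sum of the *stretches* $H_\xi+I_{\xi,0}+I_{\xi,1}+\cdots$. We call $H_\xi$ a *head* and $I_{\xi,r}$ a *block*. Every block is regular, and every head ends with a regular segment.

Classify the $X_i$ by $t(H_0;X_i)$ and by their theory on regular segments. One more invariant will be added in Step 3. The number of classes will be bounded in terms of $n,d$.

Take $X_i,X_j$ in one class. Put $X=X_i$, and let $Y$ equal $X_i$ on $H_0$ and $X_j$ elsewhere. Then $Y$ is a representative. It suffices to prove $X\sim Y$, since we can then fix $j$ in a largest class and let $i$ vary.

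Let $u$ be the common theory of $X_i$ and $X_j$ on regular segments. Then $u+u=u$. Also $h+u=h$ whenever $h$ is the theory of $X$ or $Y$ on a head.

STEP 2: *Let $P\in\{X,Y\}$, and let $P'$ agree with $P$ on the heads. Suppose that $t(I;P')=u$ on all blocks $I$, and that $t(I;P,P')$ has the same value $e_0$ on all blocks. Then $P'$ is a representative and $P\sim P'$.*

Choose $N\ge1$ such that the $N$-fold sum $e$ of $e_0$ is idempotent. Enumerate the rationals in $(0,1)$ as $\rho_0,\rho_1,\dots$. For $x\in[0,1]$, let $Z_x$ equal $P'$ on those blocks $I_{\xi,r}$ with $\rho_{\lfloor r/N\rfloor}<x$, and equal $P$ elsewhere. Each $Z_x$ is a representative by 2.2(a). We have $Z_0=P$ and $Z_1=P'$.

Let $x<y$ and $(x,y)\ne(0,1)$. On the $\xi$-th stretch, the theory of $(Z_x,Z_y)$ is $t(H_\xi;P)$ followed by a sequence of $u$'s and $e$'s in which both occur infinitely often. It therefore equals $t(H_\xi;P)+\omega\cdot(u+e)$. So all these pairs have the same theory on $D$.

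Since $|M|<2^{\aleph_0}$, one of these pairs is equivalent. Hence all are, and $Z_0\sim Z_{1/2}\sim Z_1$.

If $\lambda=\omega$, we finish by taking $P=X$ and $P'=Y$. From now on $\lambda>\omega$.

STEP 3: For a regular segment $I$ let
$$\mathbb S=\{t(I;P,P'):t(I;P)=t(I;P')=u\},$$
where $P,P'$ range over all $d$-tuples. By Step 1 this set does not depend on $I$. So it is a semigroup containing $u$. Take $z$ in its minimal ideal, and let $v$ be an idempotent multiple of $u+z+u$. Then $v$ lies in the minimal ideal, and $u+v=v+u=v$. We fix one such $v$ for each $u$.

Choose $X',Y'$ agreeing with $X,Y$ respectively on the heads, and with $t(I;X',Y')=v$ on every block. By Step 1 we can make $Th^n(I;X,Y,X',Y',W)$ the same on all blocks. Step 2 gives $X\sim X'$ and $Y\sim Y'$. It remains to show that $X'\sim Y'$.

For $P,P'\in\{X,Y\}$ define
$$w^{PP'}_\xi=t(H_\xi;P,P')+\omega\cdot v .$$
Let $\mathfrak A$ be given by 2.5 for $n$ and $3d$, and let $m$ bound the depth of the formulas there, written relationally. Our last invariant of $X_i$ is the type of $(\mathfrak A,w^{XX})$. The corresponding invariant of $X_j$ is the type of $(\mathfrak A,w^{YY})$. So these two structures have the same type $\tau$. Let $\sigma$ be the type of $(\mathfrak A,w^{XY})$.

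Apply 3.3 to $(\mathfrak A,w^{XX},w^{XY},w^{YY})$ to obtain $f$. Note that $\tau^2=\tau$. For $x\in[0,1]$, now let $Z_x$ equal $Y'$ on the heads $H_\xi$ with $f(\xi)<x$ and on the blocks $I_{\xi,r}$ with $\rho_r<x$. Let it equal $X'$ elsewhere. Then $Z_0=X'$ and $Z_1=Y'$.

STEP 4: *Each $Z=Z_x$ has theory $u$ on every regular segment disjoint from $H_0$.*

Let $V_\eta=Y$ if $f(\eta)<x$, and $V_\eta=X$ otherwise. So $Z$ agrees with $V_\eta$ on $H_\eta$. We prove by induction on $\eta>0$ that
$$t(b_\eta\setminus p_\iota;Z)=t(b_\eta\setminus p_\iota;V_\eta)\qquad(1\le\iota<\omega\eta). \tag{3}$$
Since $Z$ has theory $u$ on all blocks, (3) gives the assertion for the regular segments ending at some $p_{\omega\eta+r}$. For $\eta=0$ that assertion is immediate.

If $cf(\eta)\le\omega$, then $b_\eta\setminus p_\iota$ is an $\omega$-sum of regular segments already treated. Both sides of (3) are $\omega\cdot u$.

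If $cf(\eta)>\omega$, choose a club $J\subseteq\eta$ on which $f$ has the value $f(\eta)$, with $\iota<\omega\min J$. Cut at the $b_\zeta$ for $\zeta\in J$. On the first piece, $Z$ and $V_\eta$ have the same theory by (3) at $\min J$. Every other piece consists of a head on which they agree, followed by a segment to which (3) applies at the next point of $J$. Now use 2.2(a).

STEP 5: Let $x<y$ and $(x,y)\ne(0,1)$. Let $w_\xi$ be the theory of $(Z_x,Z_y)$ on the $\xi$-th stretch. The blocks contribute $u$'s and infinitely many $v$'s, whose sum is $\omega\cdot v$. Hence
$$w_\xi=\begin{cases}w^{YY}_\xi&\text{if }f(\xi)<x,\\ w^{XY}_\xi&\text{if }x\le f(\xi)<y,\\ w^{XX}_\xi&\text{if }y\le f(\xi).\end{cases}$$

This sequence is coherent. To see this, let $\xi<\eta$ with $cf(\eta)\le\omega$, and consider the part of $b_\eta$ after $H_\xi$. It has cofinality $\omega$. It begins with finitely many blocks of theory $u$ followed by one of theory $v$, and blocks of theory $v$ are cofinal in it. By Step 4, the pair has a theory in $\mathbb S$ on each regular segment of this part. So its theory on the whole part has the form $v+s_0+v+s_1+\cdots$, which is $\omega\cdot v$ by 2.3.

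By (2) and the choice of $f$, the type of $(\mathfrak A,w)$ is $\sigma\tau$ or $\sigma\tau^2$, and these are equal. Also $w_0$ does not depend on $x,y$, since $X$ and $Y$ agree on $H_0$. By 2.5, all these pairs $(Z_x,Z_y)$ have the same theory on $D$.

In particular, every $Z_x$ is a representative. As in Step 2, one of the pairs is equivalent, so all are. Thus $X'=Z_0\sim Z_{1/2}\sim Z_1=Y'$. ♡

## 5. The contradiction

Let $q-1$ be the number of $n$-theories in $3d$ variables. Given an initial segment $D$, call a subset of $M$ *left* if its elements have representatives coinciding outside $D$. Call it *right* if they have representatives coinciding on $D$.

The next lemma is a variant of [LiSh1], Lemma 3.9, and descends from the major segments of [GuSh].

**Lemma 5.1.** *If $(M,R)$ is $q^2$-random, then for every $D$ the set $M$ is a union of at most $q^5$ sets, each of them left or right.*

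**Proof.** Fix one of the fewer than $q^2$ pairs $\big(t(D;X),t(C\setminus D;X)\big)$ realized by representatives. Let $\mathcal A$ and $\mathcal B$ be the sets of tuples on $D$ and on $C\setminus D$ with these theories. Every $A\cup B$, with $A\in\mathcal A$ and $B\in\mathcal B$, is a representative.

Whether $A\cup B\sim A'\cup B$ does not depend on $B\in\mathcal B$. This defines an equivalence on $\mathcal A$, and we define one on $\mathcal B$ symmetrically. If $\mathcal B$ has fewer than $q$ classes, the elements represented form fewer than $q$ left sets. If $\mathcal A$ has at most $q^3$ classes, they form at most $q^3$ right sets.

Otherwise, take inequivalent $B_1,\dots,B_q$. Choose $A_1,\dots,A_q$ successively so that all the $A_i\cup B_j$ are inequivalent. This is possible because at each stage fewer than $q^2$ elements have been used, and each excludes at most $q$ classes of $\mathcal A$.

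Choose a representative $Z$ such that $R(A_i\cup B_j,Z)$ holds exactly when $i=j$. There are $i\ne j$ with $t(C\setminus D;B_i,Z)=t(C\setminus D;B_j,Z)$. By 2.2(a), $R(A_i\cup B_i,Z)$ and $R(A_i\cup B_j,Z)$ have the same truth value, a contradiction. ♡

**Theorem 5.2.** *For all $n,d$ there is $K<\omega$ with the following property. If $\square(\lambda)$ holds for every regular $\lambda\ge\omega_2$ occurring in $C$, then no $K$-random structure of size less than $2^{\aleph_0}$ has an interpretation of dimension $d$ and depth $n$ in $C$.*

**Proof.** Take $c\ge2^d$ as in 4.1. Choose $N$ so large that, with $m=\lceil2\sqrt N\rceil$ and $s=2qm$, we have $cs<N/q^5$. Put $K=\max(2N,q^2)$, and suppose that $(M,R)$ is a counterexample.

There is a graph $\Gamma$ on $\{1,\dots,N\}$ with both an edge and a non-edge between any two disjoint sets of size $m$. Indeed, a randomly chosen graph fails with probability at most $3^N2^{1-m^2}<1$.

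Choose distinct $x_1,\dots,x_N\in M$ successively so that, for $i<j$, $R(x_i,x_j)$ holds exactly when $\{i,j\}\in\Gamma$. To keep $x_j$ new, note that varying its pattern on $N$ further elements gives $2^N$ candidates.

For an initial segment $D$, let $\ell(D)$ and $r(D)$ be the largest sizes of a left and of a right subset of $\{x_1,\dots,x_N\}$. The function $\ell$ is nondecreasing, $\ell(\emptyset)=1$, and $\ell(C)=N$. We have three further facts.

(a) $\max(\ell(D),r(D))>cs$. This follows from 5.1.

(b) $\min(\ell(D),r(D))<s$. Otherwise, take $s$ representatives $A_x\cup B^*$ of a left set and $s$ representatives $A^*\cup B_y$ of a right set. Pass to $2m$ of each, so that $t(D;A_x,A^*)$ and $t(C\setminus D;B^*,B_y)$ are constant. Then each of $R(x,y)$ and $R(y,x)$ has a constant truth value. The first $m$ elements of one of the two sets precede, in our enumeration, the last $m$ of the other. This contradicts the choice of $\Gamma$.

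(c) If $D\ne\emptyset$, then $\ell(D)\le c\,\ell(D')$ for some $D'\subsetneq D$. If $D\ne C$, then $r(D)\le c\,r(D')$ for some $D'\supsetneq D$. For the first assertion, if $D$ has a last point, remove it, at the cost of a factor $2^d$. Otherwise use 4.1, recalling that $\square(\omega_1)$ always holds. For the second assertion, reverse the chain.

Let $D^*$ be the union of all $D$ with $\ell(D)<s$. By (c), $\ell(D^*)<cs$, so $D^*\ne C$. Every $D'\supsetneq D^*$ has $\ell(D')\ge s$, and hence $r(D')<s$ by (b). By (c) again, $r(D^*)<cs$. This contradicts (a). ♡

Theorem A follows from 5.2 and 1.3.

## 6. Two constructions in $L$

**Context.** From now on $V=L$ and $\lambda$ is weakly compact. "Almost all" refers to the club filter on $\lambda$. Put
$$Tr(X)=\{\alpha<\lambda:cf(\alpha)>\omega\text{ and }X\cap\alpha\text{ is stationary in }\alpha\}.$$
By $\Pi^1_1$-indescribability, if $X$ and $Y$ are stationary, then $Tr(X)\cap Tr(Y)$ contains stationarily many regular cardinals. For a tuple $u$ of sets, $u|\delta$ is obtained by intersecting each coordinate with $\delta$.

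We use condensation in the following form. Given finitely many elements of $L_{\lambda^+}$, choose $L_\gamma\prec L_{\lambda^+}$ containing them, with $\lambda<\gamma<\lambda^+$. Write $L_\gamma$ as the union of a continuous increasing chain $\langle M_\beta:\beta<\lambda\rangle$ of elementary submodels of size less than $\lambda$, all containing $\lambda$ and the given elements.

Call $\beta$ *good* if it is a cardinal and $M_\beta\cap\lambda=\beta$. Almost all $\beta$ are good. A good $\beta$ belongs to every club of $\lambda$ in $M_\beta$. The transitive collapse $\pi_\beta$ of $M_\beta$ sends each $X\subseteq\lambda$ in $M_\beta$ to $X\cap\beta$. Its range is a level of $L$, hence an initial segment of $<_L$. This level contains all bounded subsets of $\beta$, so it is correct about clubs and stationary sets of ordinals below $\beta$.

The first lemma is a relative of the reflected diamond of [GiRi]. Its proof is Jensen's proof of $\diamondsuit$.

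**Lemma 6.1.** *Let $G\subseteq\lambda$ be a stationary set of regular uncountable cardinals, and let $1\le k<\omega$. There are $\Delta_\delta\in\mathcal P(\delta)^k$, for $\delta<\lambda$, such that for every $u\in\mathcal P(\lambda)^k$ the set*
$$H_u=\{\alpha\in G:\Delta_\delta=u|\delta\text{ for all }\delta\text{ in some club of }\alpha\}$$
*is stationary.*

**Proof.** A *counterexample at $\beta\le\lambda$* is a pair $(u,J)$ such that $u\in\mathcal P(\beta)^k$, $J$ is a club of $\beta$, and no $\alpha\in J\cap G$ has a club on which $\Delta_\delta=u|\delta$. By recursion, let $\Delta_\beta$ be the first component of the $<_L$-least counterexample at $\beta$. If there is none, use a tuple of empty sets.

Suppose there is a counterexample at $\lambda$, and let $(u,J)$ be the least. By condensation, $(u|\beta,J\cap\beta)$ is the least counterexample at $\beta$ for all $\beta$ in some club $J'$. So $\Delta_\beta=u|\beta$ on $J'$. An accumulation point of $J'$ in $J\cap G$ gives a contradiction. ♡

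The second lemma codes an ideal with $\lambda^+$ generators by a single set. Its proof compares witnesses in Rosser's manner, as in the construction of partially conservative sentences (see [Lin]). Fix $S\subseteq\lambda$ and write
$$N(F)=S\setminus Tr(F).$$
Whether $\beta\in N(F)$ depends only on $F\cap\beta$.

**Lemma 6.2.** *Let $\mathcal F\subseteq\mathcal P(\lambda)$ be nonempty and $\Sigma_1$-definable over $L_{\lambda^+}$ with parameters. There is $Q\subseteq\lambda$ such that:*

(a) *$N(F)\cap Q$ is nonstationary for every $F\in\mathcal F$.*

(b) *If $F\subseteq\lambda$ and $N(F)\cap Q$ is nonstationary, then there are $F_\xi\in\mathcal F$, for $\xi<\lambda$, such that almost every $\beta\in N(F)$ lies in $\bigcup_{\xi<\beta}N(F_\xi)$.*

**Proof.** Write the definition of $\mathcal F$ as $\exists y\,\psi(F,y,A,\lambda)$, with $\psi$ bounded and $A\subseteq\lambda$. We define $Q$ by recursion. Suppose $Q\cap\beta$ is known, where $\beta\le\lambda$. There are two kinds of *witness at $\beta$* for a set $F\subseteq\beta$:

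- a *negative* witness is a triple $(0,F,y)$ with $\psi(F,y,A\cap\beta,\beta)$;
- a *positive* witness is a triple $(1,F,J)$, where $J$ is a club of $\beta$ disjoint from $N(F)\cap Q$.

For $\beta<\lambda$, call such a witness *active* if $\beta\in N(F)$. Put $\beta$ in $Q$ exactly when there is an active witness at $\beta$ and the $<_L$-least one is positive.

Let $x$ be a witness at $\lambda$ for $F$. Apply condensation to $x,A,S,Q$, and let $\beta\in N(F)$ be good. Then $\pi_\beta(x)$ is an active witness at $\beta$. So the least active witness is in the range of $\pi_\beta$. It is $\pi_\beta(x')$, where $x'\in M_\beta$ is a witness at $\lambda$ for some $F'$ with $\beta\in N(F')$.

If $x'=(1,F',J')$ were positive, then $\beta\in J'\cap N(F')\cap Q$, which is impossible. So $x'$ is negative. Thus $\beta\notin Q$, and $\beta\in N(F')$ for some $F'\in\mathcal F\cap M_\beta$.

Taking $x$ negative gives (a). For (b), take $x$ positive and enumerate $\mathcal F\cap L_\gamma$ as $\langle F_\xi:\xi<\lambda\rangle$. For almost all $\beta$ we have $\mathcal F\cap M_\beta\subseteq\{F_\xi:\xi<\beta\}$. ♡

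## 7. The interpretation

**Notation 7.1.** The *levels* are the sets
$$S_j=Tr^j(\lambda)\setminus Tr^{j+1}(\lambda)\qquad(j<\omega).$$
Thus $S_0$ consists of the ordinals of cofinality at most $\omega$, and $S_j$, for $j>0$, of those of cofinality $\omega_j$.

Write $X\subseteq_\alpha Y$ for $\alpha\notin Tr(X\setminus Y)$, and $X=_\alpha Y$ if this holds in both directions. Say that $X$ *splits $Y$ at $\alpha\le\lambda$* if $Y\cap X$ and $Y\setminus X$ are both stationary in $\alpha$. Clubs, stationary sets and $Tr$ are monadically definable in $\lambda$, and hence so are these relations.

**Definition 7.2.** The following monadic formulas have parameters $S,H,Q,Q',B,B'$. Let $\mathcal I$ be the family of sets of the form $N(F)=S\setminus Tr(F)$ whose intersection with $Q$ is nonstationary. Define $\mathcal I'$ in the same way from $Q'$.

(1) A set $b\subseteq H$ is *small* if
$$\exists Z_0\in\mathcal I\ \forall Z\in\mathcal I\ \exists Z'\in\mathcal I'\ \text{ for almost all }\alpha\in b:\quad B'\subseteq_\alpha Z\ \Rightarrow\ (B\subseteq_\alpha Z_0\text{ or }B'\subseteq_\alpha Z').$$

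(2) A set $Y\subseteq S$ is *pure* if there is a small $b$ such that
$$\forall Z\in\mathcal I\ \exists Z'\in\mathcal I\ \text{ for almost all }\alpha\in H\setminus b:\quad \alpha\in Tr(Y\cap Z)\ \Rightarrow\ Y\subseteq_\alpha Z'.$$

(3) A set $X$ is *flat* if, for every pure $Y$, the set $\{\alpha\in H:X\text{ splits }Y\text{ at }\alpha\}$ is small.

For suitable parameters, "pure" will mean "contained in one level" and "flat" will mean "splitting no level contained in $S$". Both are judged at the points of $H$, with a small set of exceptions. The formulas themselves do not mention the number of levels.

**Theorem 7.3.** *Suppose that $X^*$ splits some level at $\lambda$. Then there are parameters for which the flat sets form a Boolean subalgebra of $\mathcal P(\lambda)$ that is closed under $Tr$ and does not contain $X^*$.*

**Proof.**

STEP 1 (the parameters $S,B,B',H$): Suppose $X^*$ splits $S_i$, and fix $k\ge\max(i,1)$. Put
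$$S=S_0\cup\dots\cup S_k,\qquad B=S_1,\qquad B'=S_k.$$
Let $G$ be the set of regular $\alpha>\omega_\omega$ below $\lambda$ at which $X^*$ splits $S_i$. It is stationary by weak compactness. Take $\langle\Delta_\delta:\delta<\lambda\rangle$ from 6.1.

Let $H$ be the set of $\alpha\in G$ for which some $\Delta^\alpha\in\mathcal P(\alpha)^k$ satisfies $\Delta_\delta=\Delta^\alpha|\delta$ on a club of $\alpha$. This $\Delta^\alpha$ is unique. For a tuple $v$ of subsets of $\lambda$, of length $|v|\le k$, put
$$H_v=\{\alpha\in H:\text{the first }|v|\text{ coordinates of }\Delta^\alpha\text{ form }v|\alpha\}.$$
These sets are stationary. Distinct tuples of the same length give sets with bounded intersection.

A *list* is a sequence $P=\langle p_\xi:\xi<\lambda\rangle$ of such tuples. For $\alpha\in H$ let
$$g_P(\alpha)=\max\{|p_\xi|:\xi<\alpha,\ \alpha\in H_{p_\xi}\},$$
where $\max\emptyset=0$. If $v$ is a term of $P$, then $g_P\ge|v|$ almost everywhere on $H_v$. On the other hand, Fodor's lemma gives:

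$(*)$ If $v$ is not an initial part of any term of $P$, then $g_P<|v|$ almost everywhere on $H_v$.

For $\delta<\lambda$, let $h_P(\delta)$ be the largest $|p_\xi|$ such that $\xi<\delta$ and $p_\xi|\delta$ is an initial part of $\Delta_\delta$, or $0$ if there is none. If $\alpha\in H$, then $h_P$ has the value $g_P(\alpha)$ on a club of $\alpha$. Indeed, $\alpha$ is regular, so for club many $\delta<\alpha$, every $p_\xi|\alpha$ with $\xi<\delta$ that disagrees with $\Delta^\alpha$ already does so below $\delta$.

Put $F_P=\{\delta:\delta\in S_{h_P(\delta)}\}$ and $Z_P=N(F_P)$. For $\alpha\in H$ we have $F_P=_\alpha S_{g_P(\alpha)}$, and therefore
$$Z_P=_\alpha S_0\cup\dots\cup S_{g_P(\alpha)}. \tag{4}$$

STEP 2 (the parameters $Q,Q'$): Call $\sigma$ *stable* if $\lambda<\sigma<\lambda^+$ and $L_\sigma\prec_{\Sigma_1}L_{\lambda^+}$. Call $u=(u_1,\dots,u_k)$ *spread* if for each $1\le j<k$ there is a stable $\sigma$ with
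$$u_1,\dots,u_j\in L_\sigma,\qquad u_{j+1}\notin L_\sigma .$$
The stable ordinals are unbounded in $\lambda^+$. So every subset of $\lambda$ is the first coordinate of a spread tuple.

Call a list *plain* if none of its terms is a spread $k$-tuple. This property is $\Sigma_1$ over $L_{\lambda^+}$. To see this, note that an ordinal $\sigma$ between $\lambda$ and $\lambda^+$ is unstable exactly when $L_\sigma\not\prec_{\Sigma_1}L_\gamma$ for some $\gamma$ between $\sigma$ and $\lambda^+$, and then every larger $\gamma$ works too. At most $\lambda$ ordinals $\sigma$ are relevant to a given list. So a single $L_\gamma$ witnesses that the list is plain.

Apply 6.2 to $\{F_P:P\text{ a list}\}$ to obtain $Q$, and to $\{F_P:P\text{ a plain list}\}$ to obtain $Q'$. Then $Z_P\in\mathcal I$ for every list $P$, and $Z_P\in\mathcal I'$ for every plain $P$.

Conversely, *for every $Z\in\mathcal I$ there is a list $P$ such that $Z\subseteq_\alpha Z_P$ for almost all $\alpha\in H$. For $Z\in\mathcal I'$ the same holds with $P$ plain.*

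Indeed, by 6.2(b), on some club $Z$ is contained in the diagonal union of sets $Z_{P_\zeta}$, $\zeta<\lambda$. Let $P$ enumerate all terms of all the $P_\zeta$. It is plain if they are. Almost every $\alpha\in H$ is an accumulation point of this club and satisfies $g_{P_\zeta}(\alpha)\le g_P(\alpha)$ for all $\zeta<\alpha$. For such $\alpha$, (4) and the normality of the club filter on $\alpha$ give $Z\subseteq_\alpha Z_P$.

The conditions in 7.2(1) and 7.2(2) become harder when $Z$ grows, and easier when $Z_0$ or $Z'$ grows. So in both formulas we may restrict the quantifiers over $\mathcal I$ to the sets $Z_P$, and the quantifier over $\mathcal I'$ to the sets $Z_P$ with $P$ plain.

STEP 3: *A set $b\subseteq H$ is small if and only if there is $\mathcal W\subseteq\mathcal P(\lambda)$, of size at most $\lambda$, such that $b\cap H_u$ is nonstationary for every spread $u$ with $u_1\notin\mathcal W$.*

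By Step 2 and (4), $b$ is small exactly when there is a list $P_0$ such that, for every list $P$, some plain $P'$ satisfies
$$g_P(\alpha)=k\ \Rightarrow\ \big(g_{P_0}(\alpha)\ge1\text{ or }g_{P'}(\alpha)=k\big)\qquad\text{for almost all }\alpha\in b. \tag{5}$$

Given $P_0$, let $\mathcal W$ consist of the first coordinates of its terms. Let $u$ be spread with $u_1\notin\mathcal W$. Take for $P$ the constant list $u$, and let $P'$ be as in (5). By $(*)$, almost everywhere on $H_u$ we have $g_P=k$, $g_{P_0}=0$ and $g_{P'}<k$. So $b\cap H_u$ is nonstationary.

Conversely, given $\mathcal W$, let $P_0$ include its members as tuples of length 1. Given $P$, obtain $P'$ by replacing each spread term by the empty tuple. Any $\alpha\in b$ violating the implication in (5) lies in $H_{p_\xi}$ for some $\xi<\alpha$ with $p_\xi$ spread. For a fixed $\xi$, these $\alpha$ form a nonstationary set. This follows from the choice of $P_0$ if the first coordinate of $p_\xi$ is in $\mathcal W$, and from the assumption on $\mathcal W$ otherwise. Fodor's lemma now gives (5).

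Consequently, the small sets form an ideal, and $H$ is not small.

STEP 4: *A set $Y\subseteq S$ is pure if and only if the set*
$$b(Y)=\{\alpha\in H:Y\cap S_j\text{ is stationary in }\alpha\text{ for at least two }j\}$$
*is small.*

If $b(Y)$ is small, it witnesses purity: by (4), for $Z=Z_P$ we may take $Z'=Z$.

Conversely, let $b$ witness that $Y$ is pure. For $j<k$, let $b_j$ be the set of $\alpha\in H\setminus b$ at which $Y\cap S_j$ and some $Y\cap S_{j'}$, with $j'>j$, are both stationary. It suffices to show that each $b_j$ is small.

Let $v$ have length $j$, and apply purity to $Z_P$, where $P$ is the constant list $v$. By (4), almost every $\alpha\in b_j\cap H_v$ belongs to $Tr(Y\cap Z_P)$. So we obtain:

$(**)$ There are a list $P'$ and a club $J\subseteq\lambda$ such that $g_{P'}>j$ on $b_j\cap H_v\cap J$.

For $j=0$ we have $H_v=H$. By $(*)$, the first coordinates of the terms of $P'$ then form a family $\mathcal W$ as in Step 3 for $b_0$.

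Let $j\ge1$. Choose a stable $\sigma_0$ such that $L_{\sigma_0}$ contains $b_j$, $H$ and $\langle\Delta^\alpha:\alpha\in H\rangle$. Put $\mathcal W=\mathcal P(\lambda)\cap L_{\sigma_0}$. Let $u$ be spread with $u_1\notin\mathcal W$, and put $v=(u_1,\dots,u_j)$. There is a stable $\sigma$ with $v\in L_\sigma$ and $u_{j+1}\notin L_\sigma$. Necessarily $\sigma>\sigma_0$.

The statement $(**)$ is $\Sigma_1$ with parameters in $L_\sigma$. So it has a witness $P'\in L_\sigma$. Since $L_\sigma$ is transitive, $u_{j+1}$ is not a coordinate of any term of $P'$. By $(*)$, applied to $(u_1,\dots,u_{j+1})$, we have $g_{P'}\le j$ almost everywhere on $H_u$. As $H_u\subseteq H_v$, the set $b_j\cap H_u$ is nonstationary. By Step 3, $b_j$ is small.

STEP 5: By Step 4, the levels $S_0,\dots,S_k$ are pure. Also, if $Y$ is pure, then for all $\alpha\in H$ outside a small set we have $Y\subseteq_\alpha S_j$ for some $j\le k$. Hence $X$ is flat if and only if
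$$\{\alpha\in H:X\text{ splits one of }S_0,\dots,S_k\text{ at }\alpha\}$$
is small. So the flat sets form a Boolean algebra. The set $X^*$ is not flat, because it splits $S_i$ at every point of $H$.

Finally, suppose that $X$ splits none of $S_0,\dots,S_k$ at $\alpha\in H$. Then $X\cap S=_\alpha A$ for some union of levels $A$. Every point of $S$ of uncountable cofinality has a club contained in $S$. Therefore
$$Tr(X)\cap S=Tr(X\cap S)\cap S=_\alpha Tr(A)\cap S,$$
and the last set is again a union of levels. So $Tr(X)$ splits none of $S_0,\dots,S_k$ at $\alpha$. It follows that the flat sets are closed under $Tr$. ♡

**Lemma 7.4.** *The family of sets equal to a level modulo $NS$ is monadically definable in $\lambda$ without parameters.*

**Proof.** Consider all choices of parameters for which the flat sets form a Boolean subalgebra of $\mathcal P(\lambda)$ closed under $Tr$. Let $\mathcal C$ be the intersection of these subalgebras. It is definable without parameters.

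Every level belongs to $\mathcal C$, by 7.1. No member of $\mathcal C$ splits a level at $\lambda$, by 7.3. So the levels are atoms of $\mathcal C/NS$.

Working modulo $NS$, call a set $A$ *inductive* if it contains $S_0$ and, together with each atom $X$ of $\mathcal C/NS$ that it contains, it contains $Tr(X)\setminus Tr(Tr(X))$. This operation sends $S_j$ to $S_{j+1}$. So every inductive set contains every level. The union of the levels is itself inductive, since an atom below it meets some level stationarily and hence equals that level. Thus the levels are exactly the atoms contained in all inductive sets. ♡

**Proof of Theorem B.** Represent $j$ by $S_j$ modulo $NS$. By 7.4 this gives a definable copy of $\omega$. Its order is definable, since $j<j'$ exactly when $S_{j'}\setminus Tr(S_j)$ is nonstationary.

Any two sets $X,Y\subseteq\lambda$ define a graph on $\omega$: join distinct $j,j'$ if
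$$Y\cap Tr(X\cap S_j)\cap Tr(X\cap S_{j'})$$
is stationary. This does not depend on the representatives of the levels.

Every graph $\Gamma\subseteq[\omega]^2$ arises in this way. To see this, apply 6.1 with $k=1$ to the set of regular cardinals above $\omega_\omega$, and put
$$X=\{\delta:\delta\in S_j\text{ for some }j\in\Delta_\delta\cap\omega\},\qquad Y=\bigcup_{e\in\Gamma}H_e .$$
Each $H_e$ is stationary, and $X=_\alpha\bigcup_{j\in e}S_j$ for $\alpha\in H_e$. So the graph defined by $X,Y$ is $\Gamma$.

We can therefore quantify over all graphs on $\omega$. We can also quantify over subsets of $\omega$, using unions of levels. With the order, two graphs and a set describe an arbitrary binary relation. Addition and multiplication are now definable by their recursion equations. ♡

If $\lambda$ occurs in a chain $C$, we can take a copy of $\lambda$, or of its reverse, as a parameter and carry out the interpretation inside it. This gives the remaining direction of clause 2 of the Corollary.

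**Remark 7.5.** Shelah asked whether the monadic theory of well orders can be decidable ([Sh1], Problem 2.7). Theorem B and the essential undecidability of Robinson's finitely axiomatized arithmetic $\mathsf Q$ show that it is undecidable in $L$, if $L$ has a weakly compact cardinal. We do not settle the question when $L$ has none. In that case Theorem A shows that undecidability cannot come from an interpretation of arithmetic in the present sense.
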